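\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\gf}{\mathbb{F}}
\newcommand{\fq}{\gf_q}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}

\title{The Johansen--Helleseth--Kholosha conjectures\\ on exponential sums and five-valued cross-correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cross-correlation of $m$-sequences has been studied for more than fifty years, but its distribution is known for few decimations. In 2009 Johansen, Helleseth and Kholosha reduced the five-valued decimations $(2^{2k}+1)/(2^k+1)$ to two conjectures on exponential sums, which have been verified only for small $k$. We prove both conjectures for all $k$, and extend the first to every characteristic. This determines the cross-correlation distribution for period $2^m-1$ whenever $m$ is odd and coprime to $k$. We also prove a conjecture of Ahmadi, McGuire and Rojas-Le\'on on the divisibility of $L$-polynomials.
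\end{abstract}

\section{Introduction}

Let $(s_t)$ be a binary $m$-sequence of period $2^m-1$, and let $d$ be coprime to $2^m-1$. The cross-correlation of $(s_t)$ and $(s_{dt})$ at the shift $\tau$ is
$$
C_d(\tau)=\sum_{t=0}^{2^m-2}(-1)^{s_{t+\tau}+s_{dt}}.
$$
Its values measure the interference between the two sequences in CDMA communications. Their distribution also gives the Walsh spectrum of the permutation monomial $x^d$ of $\gf_{2^m}$, and the weight distribution of a cyclic code with two nonzeros. We refer to Helleseth and Li \cite{HL} for a survey.

Decimations with few correlation values are of special interest. A classical family is
\begin{equation}\label{eq-d}
d\equiv\frac{2^{2k}+1}{2^k+1}\pmod{2^m-1},\qquad m \text{ odd},\quad \gcd(k,m)=1,
\end{equation}
for which a theorem of Kasami \cite{Kasami} from 1971 shows that at most five values occur. Johansen, Helleseth and Kholosha \cite{JHK} expressed the five frequencies through exponential sums. With $\psi$ the canonical additive character of $\gf_{2^m}$, put
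$$
G_m^{(k)}=\sum_{x\in\gf_{2^m}^*}\psi(x^{2^k+1}+x^{-1}),\qquad
K_m=\sum_{x\in\gf_{2^m}^*}\psi(x+x^{-1}),\qquad
K_m^{(k)}=\sum_{v\in\gf_{2^m}^*}\psi(f_k(v)),
$$
where $f_k(1)=0$ and
$$
f_k(v)=\frac{(v^{2^k}+1)v^{2^k}}{(v^{2^k}+v)^{2^k+1}}\qquad (v\notin\gf_2).
$$
The last sum is defined for $\gcd(k,m)=1$, and is usually written $K_m'$. They made the following two conjectures (see also \cite[Section 2]{LHL}).

\medskip
\noindent{\bf Conjecture 1.} $G_m^{(k)}=G_m^{(\gcd(k,m))}$ for all positive integers $k$ and $m$.

\smallskip
\noindent{\bf Conjecture 2.} $K_m^{(k)}=K_m$ if $m$ is odd and $\gcd(k,m)=1$.
\medskip

\noindent As far as we know, earlier work on these questions consists of the following.
\begin{enumerate}
\item For $k=1$, the distribution was found by Johansen and Helleseth \cite{JH}. Boston and McGuire \cite{BM} obtained it from zeta functions.
\item For $k=2$, the conjectures were proved in \cite{JHK}.
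\item For $k=3$, they were proved by Liu, Harrison and Luo \cite{LHL}, by a machine computation of zeta functions of curves of genus up to $31$. The genera grow exponentially with $k$.
\item Ahmadi, McGuire and Rojas-Le\'on \cite{AMR} recast Conjecture 1 in terms of the curves $E_k: y^2+y=x^{2^k+1}+x^{-1}$ over $\gf_2$. They conjectured that the $L$-polynomial of $E_1$ divides that of every $E_k$.
\item The analogous divisibility for the supersingular curves $y^2+y=x^{2^k+1}+x$ was proved in \cite{BCFM}, and odd characteristic was treated in \cite{MY}. The case of $E_k$ was left open \cite[Conjecture 2]{BCFM}.
\end{enumerate}

Our first step resembles Dobbertin's multivariate method \cite{Dobb02}, in the form in which Ding, Qu, Wang, Yuan and Yuan \cite{DQWYY} applied it to permutation trinomials. They regard $x$ and a conjugate $y$ of $x$ as separate unknowns, eliminate one of them, and settle the remaining quadratic equation by computing a trace. We too separate $x$ from $y=x^{2^k}$. A sum over $x$ then becomes the trace of $A\sigma$, where $A$ is a matrix that does not involve $k$, and $\sigma$ is the permutation $x\mapsto x^{2^k}$. We show that $A$ has a basis of eigenvectors which $\sigma$ permutes. Only the fixed eigenvectors contribute to the trace, and these depend only on the group generated by $\sigma$.

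The basis comes from a large family of matrices that commute with $A$ and with each other. This construction is modelled on the explicit Hecke algebras of Kontsevich \cite{Kon} and the multiplication kernels of Kontsevich and Odesskii \cite{KO}. Traces twisted by a field automorphism are familiar from the work of Shintani \cite{Shin}. We use no result of these three papers.

In Section 2 we prove Conjecture 1, in every characteristic, and deduce the conjecture on $L$-polynomials. In Section 3, where $m$ is odd, we prove Conjecture 2 and give the cross-correlation distribution for (\ref{eq-d}). Section 4 mentions an application to cyclic codes. In what follows $q=p^m$ with $p$ prime, $\tr_m$ is the absolute trace of $\fq$, and $\psi(x)=\exp(2\pi i\,\tr_m(x)/p)$. We write $[P]=1$ if the statement $P$ is true, and $[P]=0$ otherwise.

\section{The case that $m$ is arbitrary}

Both conjectures will be derived from one lemma, for which we need some notation. In this section a bar denotes complex conjugation. Let
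$$
\mu:\fq^*\to\mathbb{C},\qquad H:\fq^2\to\mathbb{C},\qquad M:(\fq^*)^3\to\mathbb{C}
$$
be functions such that $|\mu|=1$, $H$ and $M$ are symmetric, and
\begin{gather}
H(0,y)=1,\qquad \sum_{z\in\fq}H(x,z)\ol{H(y,z)}=q\,[x=y]\qquad (x,y\in\fq),\label{eq-H}\\
\ol{M(x,y,z)}=\mu(x)\mu(y)\mu(z)M(x,y,z)\qquad (x,y,z\in\fq^*).\label{eq-M}
\end{gather}
For $x,y\in\fq^*$ put
$$
c_{x,y}(0)=\ol{\mu(x)\mu(y)H(x,y)},\qquad c_{x,y}(r)=\mu(r)M(x,y,r)\quad (r\in\fq^*).
$$
For $x,y,z,t\in\fq^*$, and also for $z=0$ in the first line, define
\begin{align*}
\Phi(x,y,z)&=\sum_{r\in\fq}c_{x,y}(r)H(r,z),\\
\Psi_0(x,y,z,t)&=\sum_{r\in\fq^*}\mu(r)M(x,y,r)M(z,t,r)+c_{x,y}(0)H(z,t)+c_{z,t}(0)H(x,y)\\
&\qquad+q\,\ol{\mu(x)\mu(z)}\,[x=y][z=t],\\
\Psi_1(x,y,z,t)&=\sum_{r,r'\in\fq}c_{x,y}(r)c_{z,t}(r')H(r,r')\\
&\qquad+q\,\ol{\mu(x)}H(z,t)[x=y]+q\,\ol{\mu(z)}H(x,y)[z=t].
\end{align*}
Let $X$ be either $\fq^*$ or $\fq^*\setminus\{1\}$. We call a tuple of elements of $\fq^*$ \emph{admissible} if at most one of its entries lies outside $X$.

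\begin{lemma}\label{lem-main}
Let $\sigma$ be an automorphism of $\fq$ such that $\mu$, $H$ and $M$ are unchanged when $\sigma$ is applied to all their arguments. Fix $j\in\{0,1\}$, and suppose that the following hold for all admissible triples, pairs and quadruples, respectively:
\begin{itemize}
\item[(i)] $\Phi(x,y,z)=\Phi(x,z,y)$;
\item[(ii)] $\Phi(x,y,0)=\sum_{r\in\fq^*}\mu(r)H(x,r)H(y,r)$;
\item[(iii)] $\Psi_j(x,y,z,t)=\Psi_j(x,z,y,t)$.
\end{itemize}
Then $\sum_{x\in\fq^*}\mu(x)H(x,x^\tau)$ has the same value for all generators $\tau$ of the group $\langle\sigma\rangle$.
\end{lemma}

\begin{proof}
Let $V$ be a complex vector space of dimension $q+2$ with basis $e_x$ $(x\in\fq)$, $b$, $\one$. Define a nondegenerate symmetric bilinear form on $V$ by
$$
\langle e_x,e_x\rangle=\ol{\mu(x)}\quad(x\ne0),\qquad \langle e_0,b\rangle=1,\qquad\langle\one,\one\rangle=1/q,
$$
all other pairs of basis vectors giving $0$. Define a conjugate-linear involution by
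$$
e_x^*=\mu(x)e_x\quad(x\neq0),\qquad e_0^*=b,\qquad b^*=e_0,\qquad \one^*=\one.
$$
Then $(v|w)=\langle v,w^*\rangle$ is the Hermitian inner product with orthonormal basis $e_x$, $b$, $\sqrt q\,\one$. In particular $\langle v^*,w^*\rangle=\ol{\langle v,w\rangle}$. We call an operator \emph{symmetric} if it is self-adjoint for $\langle\ ,\ \rangle$, and reserve the word \emph{adjoint} for $(\ |\ )$.

Define an operator $A$ by
$$
Ae_x=\sum_{y\in\fq}H(x,y)e_y^*\quad(x\in\fq),\qquad Ab=q\one,\qquad A\one=e_0.
$$
We have $\langle Ae_x,e_y\rangle=H(x,y)$ and $\langle Ab,\one\rangle=\langle A\one,b\rangle=1$, and $\langle Av,w\rangle=0$ for all other pairs of basis vectors. So $A$ is symmetric. By (\ref{eq-H}), $A/\sqrt q$ is unitary. Hence $B=qA^{-1}$ is symmetric and is the adjoint of $A$. From
$$
\langle v,Bw^*\rangle=(Bv|w)=(v|Aw)=\langle v,(Aw)^*\rangle
$$
we get $Bw^*=(Aw)^*$. It follows that $\langle Be_x,e_y\rangle=c_{x,y}(0)$ for $x,y\ne0$.

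Next we define a commutative bilinear product on $V$, which is not assumed to be associative. Multiplication by $\one$, $e_0$ and $b$ is the identity, $A$ and $B$, respectively. This is consistent because $A\one=e_0$, $B\one=b$ and $Ab=Be_0$. For $x,y\neq0$ put
\begin{equation}\label{eq-prod}
e_xe_y=\sum_{r\in\fq}c_{x,y}(r)e_r+H(x,y)b+q\,\ol{\mu(x)}\,[x=y]\,\one.
\end{equation}
The form $\langle uv,w\rangle$ is symmetric in $u,v,w$. Indeed, for $x,y,z\ne0$, Equation (\ref{eq-prod}) gives
$$
\langle e_xe_y,e_z\rangle=M(x,y,z),\qquad \langle e_xe_y,s\rangle=\langle se_x,e_y\rangle\quad(s=\one,e_0,b),
$$
and the remaining cases follow from the symmetry of $A$ and $B$. Moreover $(uv)^*=u^*v^*$. This follows from $Bw^*=(Aw)^*$ if one factor is $e_0$ or $b$, and from (\ref{eq-M}) and (\ref{eq-prod}) for the products $e_xe_y$.

For $x\ne0$, let $L_x$ be multiplication by $e_x$. By the last paragraph, $L_x$ is symmetric and its adjoint is $\mu(x)L_x$. So $L_x$ is normal. The definitions also give
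\begin{gather*}
\langle e_xe_y,Ae_z\rangle=\Phi(x,y,z),\qquad
\langle Ae_x,Ae_y\rangle=\sum_{r\in\fq^*}\mu(r)H(x,r)H(y,r),\\
\langle A^j(e_xe_y),e_ze_t\rangle=\Psi_j(x,y,z,t).
\end{gather*}

\noindent{\bf Claim.} \emph{The operators $A$ and $L_x$ $(x\in X)$ commute with one another.}
\smallskip

Let $x\in X$ and $D=AL_x-L_xA$. The bilinear form
$$
\langle Du,v\rangle=\langle e_xu,Av\rangle-\langle Au,e_xv\rangle
$$
is alternating. We have $D\one=Ae_x-e_xe_0=0$ and $Db=ABe_x-qe_x=0$. If $y,z\in\fq^*$ are distinct, then $(x,y,z)$ is admissible, and $\langle De_y,e_z\rangle=0$ by (i). Finally $\langle De_y,e_0\rangle=0$ by (ii). Hence $D=0$.

Now let $y,z\in X$ and $D'=A^j(L_zL_y-L_yL_z)$. Since $A$ commutes with $L_y$ and $L_z$, the form $\langle D'u,v\rangle$ is alternating and $D'$ commutes with $A$. As $D'\one=0$, the operator $D'$ also kills $e_0=A\one$ and $b=qA^{-1}\one$. If $x,t\in\fq^*$ are distinct, then $(x,y,z,t)$ is admissible, and
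$$
\langle D'e_x,e_t\rangle=\Psi_j(x,y,z,t)-\Psi_j(x,z,y,t)=0
$$
by (iii). So $D'=0$, and the Claim follows because $A$ is invertible.

Commuting normal operators can be diagonalized simultaneously. Let $V=\bigoplus_iV_i$ be the decomposition into the joint eigenspaces of the operators in the Claim. Write $\one=\sum_iv_i$ with $v_i\in V_i$, and let $W$ be the span of the $v_i$. Then $W$ contains $\one$ and is stable under $A^{\pm1}$ and $L_x$ $(x\in X)$. So it contains $e_0$, $b$, all $e_x$ with $x\in X$, and
$$
Ae_0=b+\sum_{y\neq0}\mu(y)e_y.
$$
Therefore it contains $e_1$ as well, and $W=V$. Thus the $v_i$ form a basis of $V$. Let $Av_i=a_iv_i$.

Let $\tau\in\langle\sigma\rangle$ act on $V$ by sending $e_x$ to $e_{x^\tau}$ and fixing $b$ and $\one$. Then $\tau A\tau^{-1}=A$ and $\tau L_x\tau^{-1}=L_{x^\tau}$, so $\tau$ permutes the spaces $V_i$. Since it fixes $\one$, it permutes the vectors $v_i$. Computing the trace of $A\tau$ in the two bases, we obtain
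$$
\sum_{x\in\fq^*}\mu(x)H(x,x^\tau)=\sum_{i:\ \tau v_i=v_i}a_i.
$$
The right side depends only on the group generated by $\tau$.
\end{proof}

Our first theorem holds in every characteristic.

\begin{theorem}\label{thm-G}
Let $q=p^m$, let $k$ be a positive integer, and let $e=\gcd(k,m)$. For all $\alpha,\beta\in\gf_{p^e}^*$,
$$
\sum_{x\in\fq^*}\psi(\alpha x^{p^k+1}+\beta x^{-1})=\sum_{x\in\fq^*}\psi(\alpha x^{p^e+1}+\beta x^{-1}).
$$
\end{theorem}

\begin{proof}
Put $\chi(x)=\psi(\alpha x)$ and $\gamma=\beta/\alpha$, and define
$$
\mu(x)=\chi(\gamma/x),\qquad H(x,y)=\chi(xy),\qquad
M(x,y,z)=\sum_{\substack{w\in\fq\\ \gamma(w^2+w)=xyz}}\chi\Bigl(\gamma w\Bigl(\frac1x+\frac1y+\frac1z\Bigr)\Bigr).
$$
These functions are invariant under $\sigma:x\mapsto x^{p^e}$, and $x\mapsto x^{p^k}$ generates $\langle\sigma\rangle$. Equation (\ref{eq-H}) is the orthogonality of characters, and (\ref{eq-M}) follows from the substitution $w\mapsto-1-w$. So it suffices to verify (i)--(iii) of Lemma \ref{lem-main}. We take $X=\fq^*$ and $j=1$.

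We first show that, for $x,y\ne0$ and any function $g$ on $\fq$,
\begin{equation}\label{eq-s}
\sum_{r\in\fq}c_{x,y}(r)g(r)=\sum_{s\in\fq^*}\chi\Bigl(s(x+y)+\frac\gamma s\Bigr)\,g\Bigl(s+\frac{s^2xy}{\gamma}\Bigr).
\end{equation}
The pairs $(r,w)$ with $r\ne0$ and $\gamma(w^2+w)=xyr$ correspond to the elements $w\notin\{0,-1\}$. Write $w=sxy/\gamma$. Then $r=s(w+1)$, and
$$
\frac\gamma r+\gamma w\Bigl(\frac1x+\frac1y+\frac1r\Bigr)=s(x+y)+\frac\gamma s.
$$
This accounts for all the terms on the right of (\ref{eq-s}) except the one with $s=-\gamma/(xy)$. That term is $\chi(-\gamma/x-\gamma/y-xy)g(0)=c_{x,y}(0)g(0)$, so (\ref{eq-s}) holds.

By (\ref{eq-s}), for every $z\in\fq$,
$$
\Phi(x,y,z)=\sum_{s\in\fq^*}\chi\Bigl(\frac\gamma s+s(x+y+z)+\frac{s^2xyz}{\gamma}\Bigr).
$$
This gives (i) and (ii).

For (iii), apply (\ref{eq-s}) twice. The double sum in $\Psi_1(x,y,z,t)$ becomes
$$
\sum_{s,s'\in\fq^*}\chi\Bigl(s(x+y)+\frac\gamma s+s'(z+t)+\frac\gamma{s'}
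+ss'\Bigl(1+\frac{sxy}\gamma\Bigr)\Bigl(1+\frac{s'zt}\gamma\Bigr)\Bigr).
$$
Substituting $s'=P/s$ turns this into
$$
\sum_{P\in\fq^*}\chi\Bigl(P+\frac{P^2xyzt}{\gamma^2}\Bigr)\sum_{s\in\fq^*}\chi\Bigl(a_Ps+\frac{b_P}s\Bigr),
$$
where
$$
a_P=\frac{(\gamma+Px)(\gamma+Py)}{\gamma P},\qquad b_P=\frac{(\gamma+Pz)(\gamma+Pt)}{\gamma}.
$$
Put $\mathrm{Kl}(a)=\sum_{s\ne0}\chi(s+a/s)$, so that $\mathrm{Kl}(0)=-1$. The inner sum equals $\mathrm{Kl}(a_Pb_P)+q\,[a_P=b_P=0]$.

We have $a_P=b_P=0$ exactly when $P=-\gamma/u$ with $u\in\{x,y\}\cap\{z,t\}$. Each such $u$ contributes the extra term $q\chi(-\gamma/u+xyzt/u^2)$. The last two terms of $\Psi_1$ have the same form, with $u=x=y$ and with $u=z=t$. So an element $u$ that occurs $n_u\ge1$ times among $x,y,z,t$ contributes $n_u-1$ times in all. Hence
$$
\Psi_1(x,y,z,t)=\sum_{P\in\fq^*}\chi\Bigl(P+\frac{P^2xyzt}{\gamma^2}\Bigr)\mathrm{Kl}(a_Pb_P)
+q\sum_{u\in\{x,y,z,t\}}(n_u-1)\chi\Bigl(-\frac\gamma u+\frac{xyzt}{u^2}\Bigr).
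$$
Since $a_Pb_P$ is symmetric in $x,y,z,t$, so is $\Psi_1$. This proves (iii) and the theorem.
\end{proof}

The case $p=2$, $\alpha=\beta=1$ is Conjecture 1.

\begin{corollary}\label{cor-G}
For all positive integers $k$ and $m$, we have $G_m^{(k)}=G_m^{(\gcd(k,m))}$.
\end{corollary}

The conjecture of Ahmadi, McGuire and Rojas-Le\'on follows by a $2$-adic argument.

\begin{corollary}\label{cor-L}
Let $E_k$ be the smooth projective curve over $\gf_2$ defined by $y^2+y=x^{2^k+1}+x^{-1}$, or equivalently by $y^2+xy=x^{2^k+3}+x$. For every $k\ge1$, the $L$-polynomial of $E_k$ is divisible by the $L$-polynomial $1+t+2t^3+4t^4$ of $E_1$.
\end{corollary}

\begin{proof}
The double cover $E_k\to\mathbb{P}^1$ is ramified exactly at $0$ and $\infty$. So $\#E_k(\gf_{2^m})=2^m+1+G_m^{(k)}$. Equivalently, $G_m^{(k)}=-\sum\pi^m$, where $\pi$ runs over the reciprocal roots of the $L$-polynomial of $E_k$. The curve $E_1$ has genus $2$, and the values $G_1^{(1)}=1$ and $G_2^{(1)}=-1$ give the stated polynomial.

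By the Deuring--Shafarevich formula, an Artin--Schreier cover of $\mathbb{P}^1$ in characteristic $2$ with $n$ branch points has $2$-rank $n-1$ \cite{Subrao}. So $E_k$ has $2$-rank $1$. This means that, in an algebraic closure of $\mathbb{Q}_2$, exactly one reciprocal root $\pi_k$ is a unit and the others have positive valuation. By uniqueness, $\pi_k\in\mathbb{Z}_2^*$.

Let $m_i=1+2^ik$. Then $G_{m_i}^{(k)}\to-\pi_k$ and $G_{m_i}^{(1)}\to-\pi_1$ in $\mathbb{Q}_2$ as $i\to\infty$. Since $\gcd(k,m_i)=1$, Corollary \ref{cor-G} gives $\pi_k=\pi_1$. So the two $L$-polynomials have a common root. The polynomial $1+t+2t^3+4t^4$ is irreducible modulo $3$, hence over $\mathbb{Q}$, and the divisibility follows.
\end{proof}

\section{The case that $m$ is odd}

In this section $q=2^m$ with $m$ odd. We shall often use $\psi(x^2)=\psi(x)$ and $\psi(1)=-1$. For $u\in\gf_{q^2}$ we now write $\bar u=u^q$, $T(u)=u+\bar u$ and $N(u)=u\bar u$. Let $U=\{\zeta:N(\zeta)=1\}$, so that $\gf_{q^2}^*=\fq^*\times U$. Since $3\mid q+1$, the group $U$ has a character $\theta$ of order $3$.

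Recall that $w^2+w=a$ has two solutions in $\fq$ if $\psi(a)=1$, and none otherwise \cite{LN}. The elements of $\gf_{q^2}$ with trace $T=1$ and norm $N=a$ are the solutions that lie outside $\fq$. Hence, for every $\lambda\in\gf_{q^2}$,
\begin{equation}\label{eq-circle}
\#\{\zeta\in U: T(\lambda\zeta)=1\}=1-\psi(N(\lambda)).
\end{equation}
Taking $\lambda=1/T(\eta)$, we see that
\begin{equation}\label{eq-eta}
\psi(1/T(\eta))=-1\qquad(\eta\in U,\ \eta\ne1).
\end{equation}

For $x,y,z\in\fq^*$, define
\begin{equation}\label{eq-data}
\begin{aligned}
\mu(x)&=\psi(x+1),\qquad\qquad H(x,y)=\sum_{\zeta\in U}\theta(\zeta)\,[\,T(xy\zeta)=1\,],\\
M(x,y,z)&=\sum_{\zeta\in U}\theta(\zeta)\,[\,T(xyz\zeta)^2+T(xyz\zeta)=x^2+y^2+z^2+1\,],
\end{aligned}
\end{equation}
and put $H(x,y)=1$ if $xy=0$.

These functions come from lines and conics in the projective plane over $\fq$. We write the points of this plane as $(r:s)$, where $(r,s)\in\gf_{q^2}\times\fq$ is nonzero and is taken up to a factor in $\fq^*$. For $x,y\in\fq^*$, let $\cC_{x,y}$ be the set of zeros of
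$$
Q_{x,y}(r,s)=N(r)+T(xyr)^2+sT(xyr)+(x^2+y^2+1)s^2.
$$
The next lemma counts the points of this conic on a line.

\begin{lemma}\label{lem-conic}
Let $x,y\in\fq^*$, $\xi\in\gf_{q^2}$ and $h\in\fq$. Put
$$
\delta=(x+1)(y+1),\qquad g=h+xyT(\xi),\qquad \rho=N(\xi)+h^2.
$$
Let $n(\xi,h)$ be the number of points $(r:s)\in\cC_{x,y}$ with $T(\xi r)=hs$. Then
$$
n(\xi,h)=\begin{cases}
1+\mu(x)\mu(y)\psi(\delta^2\rho/g^2)&\text{if } g\ne0,\\
1&\text{if } g=0,\ \xi\ne0,\ (\delta,\rho)\ne(0,0),\\
q+1&\text{if } g=0,\ \xi=0,\ \delta\ne0.
\end{cases}
$$
\end{lemma}

\begin{proof}
After the substitution $r=u+xys$, the two equations read
$$
N(u)+T(xyu)^2+\delta^2s^2=0,\qquad T(\xi u)=gs.
$$
Suppose that $g\ne0$. Then $u\neq0$, and we may scale so that $u\in U$. Eliminating $s$ leaves $T(\lambda u)=1$ with $\lambda=xy+\delta\xi/g$. By (\ref{eq-circle}), $n(\xi,h)=1-\psi(N(\lambda))$. Since $N(\xi)+x^2y^2T(\xi)^2=\rho+g^2$, we have
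$$
\psi(N(\lambda))=\psi\Bigl(x^2y^2+\frac{\delta xyT(\xi)}g+\frac{\delta^2N(\xi)}{g^2}\Bigr)
=\psi\Bigl(x^2y^2+\delta^2+\frac{\delta^2\rho}{g^2}\Bigr).
$$
As $\psi(x^2y^2+\delta^2)=\psi(x+y+1)=-\mu(x)\mu(y)$, the first case follows.

If $g=0$ and $\xi\neq0$, then $u=w\bar\xi$ with $w\in\fq$, and the first equation becomes $\rho w^2+\delta^2s^2=0$. This has exactly one solution $(w:s)$ when $(\delta,\rho)\ne(0,0)$.

If $g=0$, $\xi=0$ and $\delta\ne0$, the second equation is vacuous and the first forces $u\ne0$. Each $u\in U$ determines exactly one $s$, which gives $q+1$ points.
\end{proof}

We can now apply Lemma \ref{lem-main} a second time.

\begin{theorem}\label{thm-J}
Let $m$ be odd, and let $H$ be as in (\ref{eq-data}). Then
$$
J_m^{(k)}=\sum_{x\in\fq^*}\psi(x)H(x,x^{2^k})
$$
depends only on $m$ and $\gcd(k,m)$.
\end{theorem}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem-main} for (\ref{eq-data}), with $X=\fq^*\setminus\{1\}$ and $j=0$. This suffices because $\mu=-\psi$.

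Since $m$ is odd, every automorphism of $\fq$ is the restriction of an automorphism $u\mapsto u^{4^i}$ of $\gf_{q^2}$, and the latter preserves $\theta$. So $\mu$, $H$ and $M$ are invariant under all automorphisms of $\fq$. The functions $H$ and $M$ are symmetric, and the substitution $\zeta\mapsto\bar\zeta$ shows that they are real. If $M(x,y,z)\neq0$, then $\psi(x+y+z+1)=1$. That is,
\begin{equation}\label{eq-supp}
M(x,y,z)\ne0\quad\Longrightarrow\quad\mu(x)\mu(y)\mu(z)=1.
\end{equation}
This proves (\ref{eq-M}).

Let $U$ act on the plane by $\zeta(r:s)=(\zeta r:s)$. It fixes the point $(0:1)$. The other points form $q$ free orbits, represented by $P_0=(1:0)$ and $P_z=(z:1)$ for $z\in\fq^*$. For a set $\cS$ of points that is stable under $(r:s)\mapsto(\bar r:s)$, put
$$
\widehat\cS(z)=\sum_{\zeta\in U}\theta(\zeta)[\zeta P_z\in\cS]=\sum_{\zeta\in U}\theta(\zeta)^{-1}[\zeta P_z\in\cS]\qquad(z\in\fq).
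$$
For two such sets we then have
\begin{equation}\label{eq-glue}
\widehat\cS(z)\widehat{\cS'}(z)=\sum_{\eta\in U}\theta(\eta)\,\#\{P\in UP_z: P\in\cS,\ \eta P\in\cS'\}.
\end{equation}
Terms independent of $\eta$ contribute nothing to a sum of this form, because $\sum_\eta\theta(\eta)=0$. In particular, when we sum (\ref{eq-glue}) over $z$, we may include the point $(0:1)$ in the count.

Let $\ell_0$ be the line $T(r)=0$, and for $x\ne0$ let $\ell_x$ be the line $T(xr)=s$. From the definitions,
$$
\widehat{\ell_x}(z)=H(x,z)\quad(x,z\in\fq),\qquad
\widehat{\cC_{x,y}}(0)=H(x,y),\qquad \widehat{\cC_{x,y}}(z)=M(x,y,z)\quad(z\ne0).
$$
The lines $\ell_x$ and $\eta^{-1}\ell_y$ coincide if $x=y$ and $\eta=1$, and otherwise meet in one point. So summing (\ref{eq-glue}) over $z$ proves (\ref{eq-H}).

By (\ref{eq-supp}), $c_{x,y}=\mu(x)\mu(y)\widehat{\cC_{x,y}}$. Hence (\ref{eq-glue}) also gives
\begin{equation}\label{eq-Phi}
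\Phi(x,y,z)=\mu(x)\mu(y)\sum_{\eta\in U}\theta(\eta)\,\#(\cC_{x,y}\cap\eta^{-1}\ell_z).
\end{equation}

We first prove (i). Let $(x,y,z)$ be admissible, and apply Lemma \ref{lem-conic} with $\xi=z\eta$ and $h=1$. Here $g=1+xyzT(\eta)$ and $\rho=(z+1)^2$, and $(\delta,\rho)\ne(0,0)$ by admissibility. Thus (\ref{eq-Phi}) becomes
$$
\Phi(x,y,z)=\sum_{\substack{\eta\in U\\ xyzT(\eta)\ne1}}\theta(\eta)\,\psi\Bigl(\frac{(x+1)(y+1)(z+1)}{1+xyzT(\eta)}\Bigr),
$$
which is symmetric in $x,y,z$.

Next we prove (ii). Let $(x,y)$ be admissible, and apply Lemma \ref{lem-conic} with $\xi=\eta$ and $h=0$. Now $g=xyT(\eta)$ and $\rho=1$, so
\begin{equation}\label{eq-left}
\Phi(x,y,0)=\sum_{\eta\ne1}\theta(\eta)\psi(\delta/g).
\end{equation}
On the other hand, by (\ref{eq-glue}),
\begin{equation}\label{eq-right}
\sum_{z\in\fq^*}\mu(z)H(x,z)H(y,z)=\sum_{\eta\in U}\theta(\eta)\sum_{\substack{r\in\gf_{q^2}\\ T(xr)=T(y\eta r)=1}}\psi(N(r)+1).
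\end{equation}
For $\eta\ne1$, the two linear equations have the unique solution $r=(x+y\bar\eta)/g$, whose norm is $(x^2+y^2+g)/g^2$. Since $\psi(xy/g)=-1$ by (\ref{eq-eta}), we get
$$
\psi(N(r)+1)=-\psi\Bigl(\frac{x+y+1}g\Bigr)=\psi(\delta/g).
$$
For $\eta=1$ there are solutions only if $x=y$, and then $x\ne1$ by admissibility. They are $r_0+w$, where $T(r_0)=1/x$ and $w$ runs over $\fq$. As $N(r_0+w)=N(r_0)+w/x+w^2$, the inner sum vanishes. So (\ref{eq-left}) and (\ref{eq-right}) agree.

It remains to prove (iii). Let $(x,y,z,t)$ be admissible, and put $S=x+y+z+t$. If $\psi(S)=-1$, then $\mu(x)\mu(y)=-\mu(z)\mu(t)$. In this case the sum over $r$ in $\Psi_0$ vanishes by (\ref{eq-supp}), the next two terms cancel, and the last term is $0$. The same is true after any permutation of $x,y,z,t$.

Now assume that $\psi(S)=1$, and put $\varepsilon=\mu(x)\mu(y)=\mu(z)\mu(t)$. By (\ref{eq-supp}) and (\ref{eq-glue}),
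\begin{equation}\label{eq-Psi0}
\Psi_0(x,y,z,t)=\varepsilon\sum_{\eta\in U}\theta(\eta)I(\eta)+q\mu(x)\mu(z)[x=y][z=t].
\end{equation}
Here $I(\eta)$ is the number of points with $Q_{x,y}(r,s)=Q_{z,t}(\eta r,s)=0$, where those with $s=0$ are counted twice. Put $\xi=xy+zt\eta$. Adding the two equations eliminates $N(r)$ and yields
$$
0=T(\xi r)^2+sT(\xi r)+S^2s^2=\prod_h\bigl(T(\xi r)+hs\bigr),
$$
where $h$ runs over the two roots of $h^2+h=S^2$ in $\fq$. At a common point of the two conics, both factors vanish if $s=0$, and exactly one vanishes otherwise. Hence
$$
I(\eta)=\sum_hn(\xi,h).
$$

We evaluate $n(\xi,h)$ by Lemma \ref{lem-conic}. Put $\Pi=xyztT(\eta)$ and $\delta'=(z+1)(t+1)$. Then $g=h+\Pi$ and
$$
\rho=x^2y^2+z^2t^2+\Pi+h+S^2=g+\delta^2+\delta'^2.
$$
There are three cases.
\begin{itemize}
\item If $g\ne0$, then $\delta^2\rho/g^2=\delta^2/g+(\delta^2/g)^2+(\delta\delta'/g)^2$. So $n(\xi,h)=1+\varepsilon\psi(\delta\delta'/g)$.
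\item If $g=0$ and $\xi\ne0$, then $n(\xi,h)=1$, since $(\delta,\delta')\ne(0,0)$ by admissibility.
\item The case $g=0$, $\xi=0$ occurs exactly when $\eta=1$, $h=0$, $xy=zt$ and $S=0$. The last two conditions say that $\{x,y\}=\{z,t\}$. Then $\delta\ne0$ by admissibility, and $n(\xi,h)=q+1$.
\end{itemize}
Substituting into (\ref{eq-Psi0}), we obtain
\begin{align*}
\Psi_0(x,y,z,t)={}&\sum_{\eta\in U}\theta(\eta)\sum_{\substack{h^2+h=S^2\\ h\ne\Pi}}\psi\Bigl(\frac{(x+1)(y+1)(z+1)(t+1)}{h+\Pi}\Bigr)\\
&+q\mu(x)\mu(y)\bigl[\{x,y\}=\{z,t\}\bigr]+q\mu(x)\mu(z)[x=y][z=t].
\end{align*}
The first line is symmetric in $x,y,z,t$. The second line equals $2q$ if all four entries are equal, $q\mu(u)\mu(v)$ if they are $u,u,v,v$ in some order with $u\ne v$, and $0$ otherwise. So it is symmetric too, and (iii) holds.
\end{proof}

Conjecture 2 is obtained by identifying $J_m^{(k)}$ with $K_m^{(k)}$. We use the fact that the Kasami function is almost perfect nonlinear \cite{Kasami,Dobb99}: if $\gcd(k,m)=1$ and $\kappa=2^{2k}-2^k+1$, then $(v+1)^\kappa+v^\kappa$ takes each value at most twice on $\gf_{2^m}$.

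\begin{theorem}\label{thm-K}
Let $m$ be odd and $\gcd(k,m)=1$. Then $K_m^{(k)}=K_m$.
\end{theorem}

\begin{proof}
Since $f_1(v)=1/(v^2+v)$, we have
$$
K_m^{(1)}=1+\sum_{w\in\fq^*}(1+\psi(w))\psi(1/w)=K_m.
$$
By Theorem \ref{thm-J}, it therefore suffices to prove that $K_m^{(k)}=J_m^{(k)}$.

Let $\sigma$ be the automorphism of $\gf_{q^2}$ that fixes $\gf_4$ pointwise and acts on $\fq$ as $x\mapsto x^{2^k}$. Its fixed field is $\gf_4$. We write $x^{1+\sigma}$ for $xx^\sigma$. Let $R$ be the set of $(y,z)\in\fq^2$ with $yz^\sigma+y^\sigma z=1$. We evaluate
$$
Z=\sum_{(y,z)\in R}\psi(yz+z)(1+\psi(y))
$$
in two ways.

The set $R$ is stable under $(y,z)\mapsto(y+z,z)$. Hence $Z=Z_1+Z_2$, where
$$
Z_1=\sum_{(y,z)\in R}\psi(yz),\qquad Z_2=\sum_{(y,z)\in R}\psi(y^2+yz+z^2).
$$
For $(y,z)\in R$, the elements $x=yz\neq0$ and $w=yz^\sigma$ satisfy $w^2+w=x^{1+\sigma}$. Each pair $(x,w)$ with these properties arises exactly once, because $z\mapsto z^\sigma/z$ permutes $\fq^*$. So
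$$
Z_1=\sum_{x\in\fq^*}\psi(x)\bigl(1+\psi(x^{1+\sigma})\bigr).
$$
For $Z_2$, fix $\omega\in\gf_4\setminus\gf_2$, and write $u=y+\omega z=x\zeta$ with $x\in\fq^*$ and $\zeta\in U$. Then
$$
y^2+yz+z^2=x^2,\qquad yz^\sigma+y^\sigma z=T(u\bar u^\sigma)=T(x^{1+\sigma}\zeta/\zeta^\sigma).
$$
The endomorphism $\zeta\mapsto\zeta/\zeta^\sigma$ of $U$ has kernel $\gf_4^*$. So each $\eta\in U$ has $1+\theta(\eta)+\theta(\eta)^{-1}$ preimages, and (\ref{eq-circle}) gives
$$
Z_2=\sum_{x\in\fq^*}\psi(x)\bigl(1-\psi(x^{1+\sigma})+2H(x,x^\sigma)\bigr).
$$
Adding the two sums, we get
\begin{equation}\label{eq-Z}
Z=2J_m^{(k)}-2.
\end{equation}

For the second evaluation, let $F_0=\{y\in\fq:\tr_m(y)=0\}$. For $\lambda\in\fq$ put
$$
\varphi_\lambda(y)=y+\lambda y^\sigma+(\lambda y)^{\sigma^{-1}}.
$$
Write the indicator function of $R$ as $q^{-1}\sum_{\lambda}\psi(\lambda(1+yz^\sigma+y^\sigma z))$ and sum over $z$. This gives
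$$
Z=2\sum_{(\lambda,y)\in\Omega}\psi(\lambda),\qquad \Omega=\{(\lambda,y)\in\fq\times F_0:\varphi_\lambda(y)=1\}.
$$
If $(\lambda,y)\in\Omega$, then $y\neq0$. Every nonzero $y\in F_0$ equals $v+v^\sigma$ for exactly one pair $\{v,v+1\}$ outside $\gf_2$. Put $w=\lambda y^{1+\sigma}$. After multiplication by $y$, the equation $\varphi_\lambda(y)=1$ reads
$$
w+w^{\sigma^{-1}}=y^2+y.
$$
Its solutions are $w=(v^2+v)^\sigma+i$ with $i\in\{0,1\}$. Thus $\Omega$ is the disjoint union of the sets
$$
\Omega_i=\Bigl\{\Bigl(f_k(v)+\frac{i}{(v+v^\sigma)^{1+\sigma}},\ v+v^\sigma\Bigr): v\in\fq\setminus\gf_2\Bigr\}\qquad(i=0,1),
$$
each of size $q/2-1$. Let $n_i(\lambda)$ be the number of elements of $\Omega_i$ with first coordinate $\lambda$.

We show that $n_0=n_1$. For $v\notin\gf_2$ we have $v^\kappa=vv^{\sigma^2}/v^\sigma$, and hence the well-known identity
$$
(v+1)^\kappa+v^\kappa+1=\frac{(v+v^\sigma)(v^\sigma+v^{\sigma^2})}{v^\sigma(v^\sigma+1)}=\frac1{f_k(v)}.
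$$
Therefore $n_0(\lambda)\le1$. Next, the form
$$
\tr_m(z\varphi_\lambda(y))=\tr_m\bigl(yz+\lambda(yz^\sigma+y^\sigma z)\bigr)
$$
is alternating on $F_0$, which has even dimension $m-1$. So its radical $\{y\in F_0:\varphi_\lambda(y)\in\gf_2\}$ has even dimension. The solutions of $\varphi_\lambda(y)=1$ in $F_0$, if there are any, make up half of this radical. Hence $n_0(\lambda)+n_1(\lambda)$ is even. It follows that $n_1(\lambda)\ge n_0(\lambda)$ for all $\lambda$, and equality holds because $|\Omega_0|=|\Omega_1|$.

Consequently
$$
Z=4\sum_{\lambda\in\fq}n_0(\lambda)\psi(\lambda)=2\sum_{v\in\fq\setminus\gf_2}\psi(f_k(v))=2K_m^{(k)}-2.
$$
Comparing with (\ref{eq-Z}), we conclude that $K_m^{(k)}=J_m^{(k)}$.
\end{proof}

To pass to cross-correlation we quote the following result. It is due to \cite{JH,JHK}, with the constant $c_m$ evaluated in \cite{LMW}; see also \cite[Section 2]{LHL}.

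\begin{lemma}\label{lem-JHK}
Let $m\ge5$, and let $d$ be as in (\ref{eq-d}). Put $c_m=2^{(m+1)/2}$ if $m\equiv\pm1\pmod 8$, and $c_m=-2^{(m+1)/2}$ if $m\equiv\pm3\pmod 8$. Let
$$
\Lambda=2^m+1+3G_m^{(k)}-2K_m^{(k)}-2c_m.
$$
As $\tau$ runs over $0,1,\dots,2^m-2$, the values of $C_d(\tau)$ are distributed as follows.
$$
\begin{array}{l|l}
\text{value}&\text{frequency}\\ \hline
\rule{0pt}{13pt}-1&2^{m-1}-1+\Lambda/16\\[2pt]
-1\pm2^{(m+1)/2}&2^{m-2}-\Lambda/24\pm2^{(m-3)/2}\,[3\nmid m]\\[2pt]
-1\pm2^{(m+3)/2}&\Lambda/96\pm2^{(m-5)/2}\,[3\mid m]
\end{array}
$$
\end{lemma}

The distribution can now be written down for every $k$.

\begin{theorem}\label{thm-cc}
Let $m\geq5$ be odd, let $\gcd(k,m)=1$, and let $d\equiv(2^{2k}+1)/(2^k+1)\pmod{2^m-1}$. The distribution of $C_d(\tau)$ does not depend on $k$. It is given by the table in Lemma \ref{lem-JHK} with
$$
\Lambda=2^m+1+3G_m-2K_m-2c_m,
$$
where
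\begin{align*}
G_n&=-G_{n-1}-2G_{n-3}-4G_{n-4},&(G_1,G_2,G_3,G_4)&=(1,-1,7,7),\\
K_n&=-K_{n-1}-2K_{n-2},&(K_1,K_2)&=(1,3).
\end{align*}
\end{theorem}

\begin{proof}
By Corollary \ref{cor-G} and Theorem \ref{thm-K}, $G_m^{(k)}=G_m^{(1)}$ and $K_m^{(k)}=K_m$. The recurrences for $G_n=G_n^{(1)}$ and $K_n$ come from the $L$-polynomial $1+t+2t^3+4t^4$ of $E_1$ and the $L$-polynomial $1+t+2t^2$ of the elliptic curve $y^2+y=x+x^{-1}$.
\end{proof}

For example, let $m=13$. Then $G_m=-25$, $K_m=-181$, $c_m=-128$ and $\Lambda=8736$. For every $k$ not divisible by $13$, the values $-257$, $-129$, $-1$, $127$ and $255$ occur $91$, $1652$, $4641$, $1716$ and $91$ times, respectively.

\section{Summary and concluding remarks}

We have proved both conjectures of Johansen, Helleseth and Kholosha, and the divisibility conjecture of Ahmadi, McGuire and Rojas-Le\'on. The identities that had to be checked involve at most four independent variables and do not contain $k$. This is why the growing genus of the underlying curves causes no difficulty.

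Theorem \ref{thm-cc} also gives the weight distribution of the binary cyclic code of length $2^m-1$ and dimension $2m$ with codewords
$$
\bigl(\tr_m(ax^{2^k+1}+bx^{2^{2k}+1})\bigr)_{x\in\gf_{2^m}^*}\qquad(a,b\in\gf_{2^m}).
$$
A correlation value $-1+W$ of frequency $n$ accounts for $(2^m-1)n$ words of weight $2^{m-1}-W/2$. The remaining $2(2^m-1)$ nonzero words have weight $2^{m-1}$. For $m=11$ we get $\Lambda=2112$, and the resulting weight distribution agrees with the one reported in \cite{LHL} for $k=1$ and $k=3$.

Kasami's theorem also shows that $(2^{5k}+1)/(2^k+1)$ and $(2^{5k}+1)/(2^{3k}+1)$ have at most five correlation values for odd $m$ \cite[Theorem 8]{HL}. We have not determined their distributions, nor that of $(2^{2k}+1)/(2^k+1)$ when $\gcd(k,m)>1$. It would be interesting to know whether Lemma \ref{lem-main} applies to these cases.

\begin{thebibliography}{99}

\bibitem{AMR} O. Ahmadi, G. McGuire and A. Rojas-Le\'on, \emph{Decomposing Jacobians of curves over finite fields in the absence of algebraic structure}, J. Number Theory, 156 (2015), pp. 414--431; arXiv:1409.8510.

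\bibitem{BCFM} I. Blanco-Chac\'on, R. Chapman, S. Fordham and G. McGuire, \emph{Divisibility of L-polynomials for a family of curves}, arXiv:1801.04189.

\bibitem{BM} N. Boston and G. McGuire, \emph{The weight distributions of cyclic codes with two zeros and zeta functions}, J. Symbolic Comput., 45 (2010), pp. 723--733.

\bibitem{DQWYY} C. Ding, L. Qu, Q. Wang, J. Yuan and P. Yuan, \emph{Permutation trinomials over finite fields with even characteristic}, SIAM J. Discrete Math., 29 (2015), pp. 79--92.

\bibitem{Dobb99} H. Dobbertin, \emph{Another proof of Kasami's theorem}, Des. Codes Cryptogr., 17 (1999), pp. 177--180.

\bibitem{Dobb02} H. Dobbertin, \emph{Uniformly representable permutation polynomials}, in Sequences and Their Applications (SETA '01), Springer, London, 2002, pp. 1--22.

\bibitem{HL} T. Helleseth and C. Li, \emph{An updated review on cross-correlation of m-sequences}, arXiv:2407.16072.

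\bibitem{JH} A. Johansen and T. Helleseth, \emph{A family of m-sequences with five-valued cross correlation}, IEEE Trans. Inform. Theory, 55 (2009), pp. 880--887.

\bibitem{JHK} A. Johansen, T. Helleseth and A. Kholosha, \emph{Further results on m-sequences with five-valued cross correlation}, IEEE Trans. Inform. Theory, 55 (2009), pp. 5792--5802.

\bibitem{Kasami} T. Kasami, \emph{The weight enumerators for several classes of subcodes of the 2nd order binary Reed--Muller codes}, Inform. and Control, 18 (1971), pp. 369--394.

\bibitem{Kon} M. Kontsevich, \emph{Notes on motives in finite characteristic}, arXiv:math/0702206.

\bibitem{KO} M. Kontsevich and A. Odesskii, \emph{Multiplication kernels}, arXiv:2105.04238.

\bibitem{LMW} J. Lahtonen, G. McGuire and H. N. Ward, \emph{Gold and Kasami--Welch functions, quadratic forms, and bent functions}, Adv. Math. Commun., 1 (2007), pp. 243--250.

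\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{LHL} X. Liu, M. Harrison and Y. Luo, \emph{A note on the five valued conjectures of Johansen and Helleseth and zeta functions}, arXiv:1309.5674.

\bibitem{MY} G. McGuire and E. S. Y{\i}lmaz, \emph{Divisibility of L-polynomials for a family of Artin--Schreier curves}, arXiv:1803.03511.

\bibitem{Shin} T. Shintani, \emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan, 28 (1976), pp. 396--414.

\bibitem{Subrao} D. Subrao, \emph{The $p$-rank of Artin--Schreier curves}, Manuscripta Math., 16 (1975), pp. 169--193.

\end{thebibliography}

\end{document}
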